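\documentclass[12pt,leqno]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[A Counting Proof]{A Counting Proof for the Finite Soluble
Quotient Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the module presentations on which Niemeyer's
finite soluble quotient algorithm rests. It compares a telescoping sum
with Schreier's index formula. Neither the consistency theorem nor
confluence of rewriting systems is used, and no group extension is
constructed.
\end{abstract}

\maketitle

\section{Introduction}

Finite soluble groups are built from elementary abelian layers, each of
which is a module for the factor group above it. A quotient algorithm
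finds these layers one at a time. For $p$-groups see Havas and Newman
(1980), and for soluble groups see Wamsley (1977), Leedham-Green (1984)
and Plesken (1987).

The algorithm of Niemeyer (1994) attaches unknown module elements,
called tails, to the relations of the quotient found so far. Collecting
certain test words produces linear relations between the tails. The main
theorem of that paper (Theorem 4.2 in the arXiv version) says that these
relations define the kernel of the covering group. Its companion
(Theorem 5.1) adds the relators of a finitely presented group and
obtains the next layer of that group.

The difficulty is to show that no relation is missing. Niemeyer does
this by constructing an extension with the help of Wamsley's consistency
theorem. That theorem in turn is proved by confluence of rewriting
systems (Sims, 1994) or by building a tower of cyclic extensions (Moede
and Neumann-Brosig, 2022). Another route is the exact sequence of Squier
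(1987) for complete rewriting systems.

Here both of Niemeyer's theorems are proved by counting; they appear as
Theorems \ref{main} and \ref{quotient}. The new ingredient is Lemma
\ref{count}, an upper bound for the dimension of the module of tails.
This module maps onto a relation module whose dimension is known and
equals the bound, so there is no room for a further relation.

We first fix notation. Let $K$ be a finite soluble group given by a
power conjugate presentation on $\A=\{a_1,\ldots,a_n\}$. We write its
relations as $\ell_{ij}=r_{ij}$ for $1\le i\le j\le n$, where
$$\ell_{ii}=a_i^{p_i},\quad r_{ii}=v_{ii},\qquad\text{and}\qquad
\ell_{ij}=a_ja_i,\quad r_{ij}=a_iv_{ij}\quad\text{for } i<j.$$
The $p_i$ are primes and $v_{ij}$ is a normal word in
$a_{i+1},\ldots,a_n$. Words in $\A$ contain no inverses, and the
\emph{normal} ones are $a_1^{e_1}\cdots a_n^{e_n}$ with $0\le e_i<p_i$.
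The element of $K$ represented by a word is its \emph{value}. The
presentation is assumed to be \emph{consistent}: different normal words
have different values. Put $K_i=\gen{a_{i+1},\ldots,a_n}$, so that
$K_0=K$, $K_n=1$ and $K_i$ is normal in $K_{i-1}$.

A \emph{step} replaces a word $u\ell_{ij}v$ by $ur_{ij}v$. A
\emph{collection} is a sequence of steps ending in a normal word. Every
word has one: move the letters $a_1$ to the front, reduce their number
below $p_1$, and continue with $a_2$ in the rest of the word. The
\emph{test words} are
$$\text{(I)}\quad \ell_{jk}\,a_i\quad (i<j\le k),\qquad\qquad
\text{(II)}\quad a_j\,a_i^{p_i}\quad (i\le j).$$
These are the usual four families $a_ka_ja_i$, $a_j^{p_j}a_i$,
$a_ja_i^{p_i}$ and $a_i^{p_i+1}$, taken two at a time. A test word
admits two first steps, one at its left end and one at its right end.

The only theorem quoted in our proofs is Schreier's index formula (see
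Robinson, 1982, 6.1.1).

\begin{theorem}\label{schreier}
A subgroup $Q$ of finite index $m$ in a free group of finite rank $e$ is
free of rank $(e-1)m+1$. In particular, for each prime $p$ this number
is the dimension of $Q/[Q,Q]Q^p$ over $\Fp$.
\end{theorem}

\section{The covering group}

Let $F$ be free on $g_1,\ldots,g_b$, let $\theta:F\to K$ be an
epimorphism, and let $w_h$ be the normal word for $\theta(g_h)$. Then
$K$ is presented on $\A\cup\{g_1,\ldots,g_b\}$ by the relations
\begin{equation}\label{rels}
\ell_{ij}=r_{ij}\quad(1\le i\le j\le n),\qquad
g_h=w_h\quad(1\le h\le b).
\end{equation}
As in Niemeyer (1994), we assume that these are \emph{labelled}: for
each $a_k$ one of them is chosen as its \emph{definition}. All we use is
that the definitions can be solved in turn, as they are there to obtain
preimages of the generators. That is, for some ordering of $\A$, the
definition of $a_k$ contains $a_k$ exactly once, and otherwise only the
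$g_h$ and earlier members of $\A$. Solving them expresses each $a_k$ as
an element of $F$, which $\theta$ maps to $a_k\in K$, and shows that
\begin{equation}\label{free}
\gen{\,\A,\,g_1,\ldots,g_b\mid\text{the definitions}\,}=F.
\end{equation}
In Niemeyer's example $K=S_4$ the definitions are $g_1=a_1$, $g_2=a_2$,
$a_1^2=a_3$ and $a_3a_2=a_2a_4$.

Let $p$ be any prime and $P$ any normal subgroup of $K$. Write $R$ for
the kernel of $\theta$ and $F_P$ for the preimage of $P$, and put
$$S=[R,F_P]R^p,\qquad M=R/S.$$
We call $F/S$ the \emph{covering group}. Conjugation makes $M$ a right
$\Fp(K/P)$-module, the \emph{covering module}.

Niemeyer's $\LL$-covering group $\hat K$ is the following special case.
The subgroup $P$ is the term $\LL^{-p}(K)$ of her $\LL$-series, $b$ is
the generator number $d$ of $K$, and $w_1,\ldots,w_d$ are the members of
$\A$ not defined by a power or conjugate relation. Thus every relation
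$g_h=w_h$ is a definition. (Another epimorphism from the same free group
gives an isomorphic module $R/[R,R]R^p$, by Gasch\"utz, 1954, Satz~1,
and hence an isomorphic $M$.)

\section{A presentation for the covering module}

It is easier to count if at first every relation has a tail and $P$ is
ignored. The definitions and the action of $P$ are factored out at the
end. Modules are written additively, and $\gen{X}$ is the submodule
generated by a subset $X$ of a module.

\subsection{Collecting with tails}

Let $Z^+$ be the free right $\Fp K$-module on symbols $y_{ij}$ and
$z_h$, one for each relation in (\ref{rels}), and let $Y^+$ be the
summand generated by the $y_{ij}$. The relations with \emph{tails} are
\begin{equation}\label{tailed}
\ell_{ij}=r_{ij}\,y_{ij},\qquad g_h=w_h\,z_h.
\end{equation}
Applying the first of these to $u\ell_{ij}v$ and moving $y_{ij}$ to the
right gives $ur_{ij}v\cdot y_{ij}^{\,v}$. Accordingly, the
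\emph{tail of the step} $u\ell_{ij}v\to ur_{ij}v$ is defined to be
$y_{ij}v\in Y^+$, where $v$ acts through its value. The \emph{tail of a
collection} is the sum of the tails of its steps.

For each test word choose any two collections, one starting at its left
end and one at its right end, and take the difference of their tails.
Let $T^+$ be the set of these differences.

Setting the tails of the definitions equal to zero and making $P$ act
trivially turns $Z^+$ into the free $\Fp(K/P)$-module $Z$ on the
remaining tails. Let $T$ be the image of $T^+$ in $Z$. Then $\gen{T}$ is
the submodule of relations computed by Niemeyer's algorithm. (If the two
collections give $vt_1$ and $vt_2$, she records
$vt_1(vt_2)^{-1}$. This is the module element $(t_1-t_2)v^{-1}$, which
generates the same submodule as $t_1-t_2$.)

\subsection{Bounding the dimension}

\begin{lemma}\label{count}
The module $V=Y^+/\gen{T^+}$ has dimension at most $(n-1)|K|+1$.
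\end{lemma}

\begin{proof}
Let $V_i$ be the submodule of $V$ generated by the $y_{jk}$ with $j>i$,
so that $V_0=V$ and $V_n=0$. It suffices to show that
\begin{equation}\label{layer}
\dim V_{i-1}/V_i\;\le\;|K|-|K:K_i|+|K:K_{i-1}|\qquad(1\le i\le n),
\end{equation}
for the sum of the right hand sides telescopes to $n|K|-|K|+1$. Fix $i$,
put $a=a_i$ and $q=p_i$, and calculate in $V/V_i$. For words in
$a_i,\ldots,a_n$ only two kinds of step can now have a non-zero tail: a
\emph{move} $a_ja\to av_{ij}$ and the \emph{power step} $a^q\to v_{ii}$.

\emph{The tails $y_{ij}$ with $j>i$.} For a word $w$ in
$a_{i+1},\ldots,a_n$ let $\delta(w)$ be the sum of the tails of the
moves which bring $a$ to the front of $wa$. When $a$ has passed a suffix
$v$ of $w$, the word to its right has value $v^a=a^{-1}va$. Hence
\begin{equation}\label{der}
\delta(1)=0,\qquad\delta(a_j)=y_{ij},\qquad
\delta(uv)=\delta(u)v^a+\delta(v).
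\end{equation}
Consider a test word $\ell_{jk}a$ of type (I). After the first step of
either collection, the word to the left of $a$ is normal, being $r_{jk}$
or a proper prefix of $\ell_{jk}$. So each later step either is a move,
or takes place to the right of $a$, where it has tail zero and preserves
the value. The two tails are therefore $\delta(r_{jk})$ and
$\delta(\ell_{jk})$, and these are equal in $V/V_i$.

By (\ref{der}) it follows that $\delta(u\ell_{jk}v)=\delta(ur_{jk}v)$.
Thus $\delta(w)$ is unchanged when $w$ is collected, and depends only on
the value of $w$ in $K_i$. The values of $\delta$ therefore span a space
$D$ of dimension at most $|K_i|-1$, and (\ref{der}) shows that $D$ is
invariant under $K_i^a=K_i$. Hence $\gen{D}$ is a sum of $|K:K_i|$
translates of $D$. It contains $y_{ij}$ for all $j>i$, and
$$\dim\gen{D}\le(|K_i|-1)\,|K:K_i|=|K|-|K:K_i|.$$

\emph{The tail $y_{ii}$.} Factor out $\gen{D}$ as well, so that moves
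have tail zero. Consider a test word $a_ja^q$ of type (II). Counting the
letters $a$ shows that each collection of it has exactly one power step.
The collection starting at the right end has tail $y_{ii}$. In the other
one the power step is applied at the front of the word. This is clear if
$j=i$. If $j>i$, the first step brings one $a$ to the front, where it
stays until the power step uses all $q$ letters $a$. The word to which
this step is applied is thus $a^qu$, where $u$ has value
$a^{-q}a_ja^q$. Comparing the two tails gives
$$y_{ii}\,(a^{-q}a_ja^q)=y_{ii}\qquad(j\ge i).$$
The elements $a^{-q}a_ja^q$ generate $K_{i-1}$. So $y_{ii}$ has at most
$|K:K_{i-1}|$ translates, and they span $\gen{y_{ii}}$. This proves
(\ref{layer}).
\end{proof}

For $S_4$ the indices $|K:K_i|$ are $1,2,6,12,24$. The bounds
(\ref{layer}) are $23$, $20$, $18$ and $12$, with sum $73=3\cdot24+1$.

\subsection{Identifying the module}

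\begin{theorem}\label{main}
The assignments $y_{ij}\mapsto r_{ij}^{-1}\ell_{ij}S$ and
$z_h\mapsto w_h^{-1}g_hS$ induce an isomorphism of $\Fp(K/P)$-modules
$$Z/\gen{T}\cong M.$$
\end{theorem}

\begin{proof}
Let $E$ be the free group on $\A\cup\{g_1,\ldots,g_b\}$ and let $Q$ be
the kernel of $E\to K$. The relators $r_{ij}^{-1}\ell_{ij}$ and
$w_h^{-1}g_h$ generate $Q$ as a normal subgroup. Sending each tail to
its relator therefore defines an epimorphism of $\Fp K$-modules
$\mu:Z^+\to Q/[Q,Q]Q^p$.

In $E/[Q,Q]Q^p$ we have $u\ell_{ij}v=ur_{ij}v\cdot\mu(y_{ij}v)$. So if
$w$ collects to $w'$ with tail $t$, then $w=w'\mu(t)$. The two
collections of a test word end in the same normal word, whence $\mu$
vanishes on $T^+$ and induces an epimorphism
\begin{equation}\label{iso}
Z^+/\gen{T^+}\longrightarrow Q/[Q,Q]Q^p.
\end{equation}
The left hand side is $V\oplus(\Fp K)^b$, of dimension at most
$(n+b-1)|K|+1$ by Lemma \ref{count}. The right hand side has exactly
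this dimension by Theorem \ref{schreier}. Hence (\ref{iso}) is an
isomorphism.

Let $C$ be the normal closure in $E$ of the relators of the definitions.
By (\ref{free}) we have $E/C=F$ and $Q/C=R$. So $M=Q/C[Q,E_P]Q^p$, where
$E_P$ is the preimage of $P$ in $E$. In other words, $M$ arises from the
right hand side of (\ref{iso}) by factoring out the relators of the
definitions and making $P$ act trivially. The same two operations turn
the left hand side into $Z/\gen{T}$.
\end{proof}

For the $\LL$-covering group no $z_h$ remains, and $Z$ is the free
module $Y$ on the $n(n-1)/2+d$ tails of the non-defining power and
conjugate relations. Thus $M\cong Y/(T\,\Fp(K/P))$, which is Niemeyer's
Theorem 4.2.

\section{The soluble quotient algorithm}

Let $G=\gen{g_1,\ldots,g_b\mid\rho_1,\ldots,\rho_m}$, and suppose that
$\theta$ induces an epimorphism $G\to K$. Let $R_G$ be its kernel and
$G_P$ the preimage of $P$, and put
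$$H=G/[R_G,G_P]R_G^{\,p},\qquad N=R_G/[R_G,G_P]R_G^{\,p}.$$
In the basic step of the algorithm $R_G=\LL_{i,j}(G)$ is a term of the
lower exponent-$p$ central series of $G_P=\LL_{i,0}(G)$. So
$H=G/\LL_{i,j+1}(G)$ is the next quotient and $N$ is the next layer.

In each $\rho_k$ substitute $w_hz_h$ for $g_h$, omitting the tails of
definitions. Since $\theta(\rho_k)=1$, the relations (\ref{tailed}) and
the action of $K$ on the tails reduce the result to an element $u_k$ of
$Z$. Any such reduction may be used. Put $U=\{u_1,\ldots,u_m\}$. The
following is Niemeyer's Theorem 5.1.

\begin{theorem}\label{quotient}
The $\Fp(K/P)$-modules $Z/\gen{T\cup U}$ and $N$ are isomorphic.
\end{theorem}

\begin{proof}
Interpret the tails as elements of $M$ by Theorem \ref{main}. Every
relation used in computing $u_k$ then holds in $F/S$, so $u_k$
corresponds to $\rho_kS$. Now $H$ is the quotient of $F/S$ by the normal
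closure of the $\rho_kS$, and this normal closure is the submodule of
$M$ which they generate.
\end{proof}

The consistency of the presentation returned by the algorithm is now a
consequence. Choose a basis of $N$ and adjoin it to $\A$. Take the
relations $\ell_{ij}=r_{ij}y_{ij}$ with the tails written in this basis,
the relations giving the action of $\A$ on the basis, and those making
$N$ elementary abelian. The generators generate $H$, the relations hold
in $H$, and there are exactly $|K|\,|N|=|H|$ normal words. So this is a
consistent power conjugate presentation for $H$. The case $m=0$ gives
one for the covering group.

\section{Further aspects}

\subsection{Comparisons}

Niemeyer's proof writes down a power conjugate presentation for an
extension of $K$ by $Y/\gen{T}$. It then checks the test words involving
the new generators, applies the consistency theorem, and appeals to the
maximality of the covering group. None of these steps is needed above.

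The closest relative of Lemma \ref{count} is the proof of the
consistency theorem by cyclic extensions, as given by Moede and
Neumann-Brosig (2022). The grouping of the test words is the same. There
the words of type (I) show that a substitution defines an endomorphism,
and those of type (II) show that it satisfies the conditions for a cyclic
extension to exist. Here the test words only have to shrink a spanning
set, and the existence of a large enough group comes from the free
group.

The isomorphism (\ref{iso}) can also be derived from Squier (1987), so
novelty is claimed only for the proof. The rewriting approach needs the
termination of every sequence of steps, an analysis of all overlaps of
left hand sides, and a Noetherian induction on words. We use only that
each word has some collection.

The rule (\ref{der}) is a form of the product rule of Fox (1953), and
filtering a module along a subnormal series is in the spirit of Wall
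(1961). Schreier's formula is used to give the size of covering groups
by Eick and Horn (2014) and by Dietrich and Hulpke (2021), who construct
these groups by other methods.

\subsection{Variations}

The proof gives slightly more than was stated. For each $i$ the test
words $a_ja_i^{p_i}$ are needed only for a set of $a_j$ which generates
$K_{i-1}$, since they serve only to show that $K_{i-1}$ fixes $y_{ii}$.

Also, $\Fp$ may be replaced by $\mathbb{Z}$ if the $p$-th powers are
dropped from the definitions of $S$, $H$ and $N$ and from (\ref{iso}).
Read ``least number of generators as an abelian group'' for
``dimension'', and use that an epimorphism from an $e$-generator abelian
group onto $\mathbb{Z}^e$ is injective.

\section*{References}

\begingroup
\small\parindent=0pt\parskip=3pt

H.~Dietrich and A.~Hulpke (2021), Universal covers of finite groups,
\emph{J. Algebra} \textbf{569}, 681--712; arXiv:1910.11453.

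B.~Eick and M.~Horn (2014), The construction of finite solvable groups
revisited, \emph{J. Algebra} \textbf{408}, 166--182; arXiv:1306.4239.

R.~H.~Fox (1953), Free differential calculus.~I, \emph{Ann. of Math.}
\textbf{57}, 547--560.

W.~Gasch\"utz (1954), \"Uber modulare Darstellungen endlicher Gruppen,
die von freien Gruppen induziert werden, \emph{Math. Z.} \textbf{60},
274--286.

G.~Havas and M.~F.~Newman (1980), Application of computers to questions
like those of Burnside, in \emph{Burnside Groups}, Lecture Notes in
Math. \textbf{806}, Springer, 211--230.

C.~R.~Leedham-Green (1984), A soluble group algorithm, in
\emph{Computational Group Theory}, Academic Press, 85--101.

T.~Moede and M.~Neumann-Brosig (2022), The word problem for polycyclic
groups and nilpotent associative algebras, arXiv:2207.04704.

A.~C.~Niemeyer (1994), A finite soluble quotient algorithm,
\emph{J. Symbolic Comput.} \textbf{18}, 541--561; arXiv:1801.09268.

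W.~Plesken (1987), Towards a soluble quotient algorithm,
\emph{J. Symbolic Comput.} \textbf{4}, 111--122.

D.~J.~S.~Robinson (1982), \emph{A Course in the Theory of Groups},
Springer.

C.~C.~Sims (1994), \emph{Computation with Finitely Presented Groups},
Cambridge University Press.

C.~C.~Squier (1987), Word problems and a homological finiteness
condition for monoids, \emph{J. Pure Appl. Algebra} \textbf{49},
201--217.

C.~T.~C.~Wall (1961), Resolutions for extensions of groups,
\emph{Proc. Cambridge Philos. Soc.} \textbf{57}, 251--255.

J.~W.~Wamsley (1977), Computing soluble groups, in \emph{Group Theory
(Canberra, 1975)}, Lecture Notes in Math. \textbf{573}, Springer,
118--125.

\endgroup

\end{document}
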